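# Fundamental groups of arbitrary 3-manifolds and operator algebras

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** We determine which 3-manifold groups, finitely generated or not, have a von Neumann algebra that is a factor of type $II_1$. Let $M$ be a connected 3-manifold, with no assumption of compactness, orientability or irreducibility. If $\pi_1(M)$ is infinite and has a non-trivial finite conjugacy class, then it is the group of a Seifert manifold modulo $\mathbb P$, a non-cyclic subgroup $A$ of $\mathbb Q$, or the dihedral extension $A\rtimes\mathbb Z/2$ of such a subgroup. All these groups occur. The compact case is due to de la Harpe and Préaux. We also show that the factors which arise are full and prime, apart from the hyperfinite factor given by Sol geometry.

**RÉSUMÉ.** Nous déterminons, sans hypothèse de compacité, les groupes de 3-variétés dont l'algèbre de von Neumann est un facteur de type $II_1$. Hors de la géométrie Sol, ces facteurs sont pleins et premiers.

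I. Introduction.
II. Reminders on 3-manifolds and on icc groups.
III. Seifert manifolds and Seifert manifolds modulo $\mathbb P$.
IV. Incompressible submanifolds.
V. Seifert cores.
VI. The main theorem for orientable manifolds.
VII. The main theorem for non-orientable manifolds.
VIII. Intersections of conjugate subgroups.
IX. Bi-exactness.
X. The operator algebras of icc 3-groups.
XI. An icc 3-group which is locally free and not acylindrically hyperbolic.

## I. Introduction

The left regular representation of a countable group $\Gamma$ on $\ell^2(\Gamma)$ generates a von Neumann algebra $W^*_\lambda(\Gamma)$ and a C\*-algebra $C^*_\lambda(\Gamma)$. We study these algebras when $\Gamma$ is a *3-group*. In this paper, this means the fundamental group of any connected, second countable manifold of dimension three.

A group is *icc* if it is infinite and $\{1\}$ is its only finite conjugacy class. Murray and von Neumann showed that these are exactly the groups for which $W^*_\lambda(\Gamma)$ is a factor of type $II_1$ [ROIV].

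De la Harpe and Préaux [HaPr–07] proved that an infinite non-icc fundamental group of a *compact* 3-manifold is the group of a Seifert manifold. In the non-orientable case one must allow the Seifert manifolds modulo $\mathbb P$ of Heil and Whitten, recalled in § III.

For surfaces, dropping compactness creates no new non-icc group, since open surfaces have free groups. In dimension three it does: $\mathbb Q$ is the group of an increasing union of solid tori. Our first aim is to find the complete list. For a subgroup $A$ of $\mathbb Q$, let $D(A)=A\rtimes\mathbb Z/2$, where $\mathbb Z/2$ acts by $a\mapsto -a$.

**Main theorem.** *Let $M$ be a 3-manifold whose fundamental group $\Gamma$ is infinite. Then $\Gamma$ is not icc if and only if it is isomorphic to one of the following:*

*(a) the fundamental group of a Seifert manifold modulo $\mathbb P$, compact or not;*

*(b) a non-cyclic subgroup $A$ of $\mathbb Q$;*

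*(c) a group $D(A)$, with $A$ as in (b).*

*The three cases exclude each other, and all the groups in (b) and (c) are 3-groups. If $M$ is orientable, then (c) does not occur, and in (a) one can take an orientable Seifert manifold. If $\Gamma$ is not finitely generated, then in (a) one can take a submanifold $S\subset M$ such that $\pi_1(S)\to\pi_1(M)$ is an isomorphism.*

*In particular, for every infinite 3-group $\Gamma$, the algebra $W^*_\lambda(\Gamma)$ is a factor if and only if $\Gamma$ has no infinite cyclic normal subgroup.*

One cannot conclude that $M$ itself is a Seifert manifold, even when it is irreducible; see the examples of Scott and Tucker [ScTu–89]. Earlier extensions of the Seifert fibre space theorem to open manifolds obtain this conclusion from a hypothesis at infinity. Winters [Wint–94] assumes end-irreducibility, and Maillot [Mail–03] assumes large-scale properties of a triangulation. The abelian groups in (b) go back to Evans and Moser [EvMo–72]. The finitely generated case of the main theorem is [HaPr–07] combined with Scott's core theorem, and we use it. What we prove is the infinitely generated case, with no hypothesis on $M$.

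Our second aim is to describe the factors. A $II_1$ factor is *full* if it does not have property Gamma, and *prime* if it is not a tensor product of two $II_1$ factors. We write $\Gamma^+$ for the subgroup of orientation-preserving elements of $\Gamma=\pi_1(M)$.

**Theorem on the operator algebras.** *Let $\Gamma=\pi_1(M)$ be an icc 3-group. Exactly one of the following holds.*

*(i) The group $\Gamma^+$ is the fundamental group of a closed Sol-manifold, and $W^*_\lambda(\Gamma)$ is hyperfinite.*

*(ii) The factor $W^*_\lambda(\Gamma)$ is full and prime, and $C^*_\lambda(\Gamma)$ is simple with a unique tracial state.*

For compact orientable manifolds this is known. Simplicity is in [HaPr–11], fullness follows from Minasyan and Osin [MiOs–15], and primeness follows from Chifan [Chif–26]. The last two papers work through acylindrical hyperbolicity, which can fail for the groups in (ii) (Proposition 16). We replace it by a finiteness theorem for intersections of conjugate subgroups, valid in every 3-group (Theorem 11).

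The geometric part of the main theorem is Theorem 4, and the exceptional groups appear in Theorems 6 and 7. We use Perelman's geometrization theorem freely.

## II. Reminders on 3-manifolds and on icc groups

Throughout, $M$ is a 3-manifold and $\Gamma=\pi_1(M)$. Passing to the interior, we assume that $\partial M=\emptyset$. Other manifolds may have boundary. Manifolds and submanifolds of dimension three are connected, and submanifolds are tame but need not be closed subsets.

We write $M^+$ for the cover of $M$ with group $\Gamma^+$. For a 3-manifold $N$, we write $\hat N$ for the result of capping the spheres of $\partial N$ with balls. The free group of rank $r$ is $\mathbb F_r$.

Groups act on trees without inversions. A group is *indecomposable* if it is not trivial, not infinite cyclic, and not a non-trivial free product. Equivalently, it is non-trivial and fixes a vertex in every action on a tree with trivial edge stabilizers. This vertex is then unique.

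We use four known facts.

**(R1)** A finitely generated subgroup $H$ of $\Gamma$ is the group of a compact 3-manifold, which is orientable if $M$ is [Sco–73a, Sco–73b]. In particular $H$ is finitely presented. Since $M$ is an increasing union of compact submanifolds, the inclusion $H\to\Gamma$ factors through $\pi_1(N)$ for some compact submanifold $N$.

**(R2)** If $N$ is compact and orientable and $\pi_1(N)$ is infinite and indecomposable, then $\hat N$ is irreducible and aspherical. This follows from the prime decomposition, the Poincaré conjecture and the sphere theorem.

**(R3)** Let $N$ be compact. If $N$ is orientable and $\pi_1(N)$ has torsion, then $N$ has a closed connected summand with non-trivial finite group. If $\pi_1(N)$ contains $\mathbb Z\times\mathbb Z/2$, then $N$ has a closed connected summand with group $\mathbb Z\times\mathbb Z/2$. These are results of Epstein [Hemp–76, Theorems 9.8 and 9.12].

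**(R4)** A non-trivial free product is icc unless it is the infinite dihedral group $D_\infty$. A subgroup of finite index in an icc group is icc. A group with an icc subgroup $H$ of index two is either icc or equal to $H\times\mathbb Z/2$. See [HaPr–07, Proposition 3, Lemmas 4 and 6].

## III. Seifert manifolds and Seifert manifolds modulo $\mathbb P$

A *Seifert fibration* is a foliation by circles, locally modelled on the standard fibred solid tori and the fibred solid Klein bottle. On a compact 3-manifold, every foliation by circles tangent to the boundary is of this kind [Epst–72].

The involution $(z,w)\mapsto(-z,\bar w)$ of $\mathbb D^2\times\mathbb S^1$ has two fixed points. Remove small invariant open balls around them, and let $\mathbb P$ be the quotient. It is the boundary connected sum of two copies of $\mathbb P^2\times I$. Its boundary consists of two projective planes and a Klein bottle, which is fibred by the images of the circles $\{z\}\times\mathbb S^1$.

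A *Seifert structure modulo $\mathbb P$* on a 3-manifold $S$ consists of:

- a locally finite family of disjoint copies of $\mathbb P$, with their projective planes in $\partial S$ and their Klein bottles in the interior of $S$;
- a Seifert fibration of the closure of their complement, which extends the fibrations of the Klein bottles.

For compact non-orientable manifolds this is the notion of [HeWh–94]. We allow the family to be empty, as it must be when $S$ is orientable.

A regular fibre generates a cyclic normal subgroup of $\pi_1(S)$, the *fibre subgroup*, and the quotient is a 2-orbifold group. The fibre subgroup is infinite whenever $\pi_1(S)$ is. For compact $S$, see [HaPr–07, §§ III and VIII]. A non-compact $S$ is exhausted by compact pieces with non-empty fibred boundary, and the fibre has infinite order in each of them.

**Theorem (de la Harpe–Préaux).** *Let $N$ be a compact 3-manifold such that $\pi_1(N)$ is infinite and not icc. Then $\pi_1(N)$ is the group of a compact Seifert manifold modulo $\mathbb P$, which can be taken orientable if $N$ is.*

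This is contained in Theorems 13 and 19 of [HaPr–07].

In order to glue fibrations, we need to prescribe the fibre. A structure is *adapted* to an infinite cyclic normal subgroup $C$ if some power of a regular fibre is a non-trivial element of $C$.

**1. Proposition.** *Let $W$ be a compact 3-manifold and $C$ an infinite cyclic normal subgroup of $\pi_1(W)$. Suppose that some component of $\partial W$ is $\pi_1$-injective and has infinite fundamental group. Then $\hat W$ has a Seifert structure modulo $\mathbb P$ adapted to $C$.*

*Proof.* Let $V$ be obtained from $W^+$ by capping its boundary spheres, and set $C^+=C\cap\pi_1(V)$. The group $\pi_1(V)$ is not icc and contains an infinite closed surface group, so it is indecomposable by (R4). By (R2), $V$ is irreducible. It has non-empty boundary, so it is a Seifert manifold by the Haken case of the Seifert fibre space theorem [JaSh–79].

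Let $K$ be the fibre subgroup and $Q=\pi_1(V)/K$. The group $Q$ is infinite and is a free product of cyclic groups. Hence it has no non-trivial finite normal subgroup.

We can arrange that $C^+\le K$. This is automatic if $Q$ is icc. Otherwise $Q$ is $\mathbb Z$ or $D_\infty$, and $V$ is either $\mathbb T^2\times I$ or the orientable $I$-bundle over the Klein bottle. In the first case every slope is the fibre of some fibration. In the second case $\pi_1(V)=\langle a,b\mid bab^{-1}=a^{-1}\rangle$. Every infinite cyclic normal subgroup then lies in $\langle a\rangle$ or in $\langle b^2\rangle$, and both are fibre subgroups. This proves the proposition for orientable $W$.

Suppose that $W$ is non-orientable. The covering involution extends to an orientation-reversing involution $\sigma$ of $V$, with one isolated fixed point for each projective plane in $\partial W$. The subgroup $\sigma_*(K)$ is cyclic and normal, and it contains $C^+$. Its image in $Q$ is therefore finite and normal, so $\sigma_*(K)=K$.

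Meeks and Scott proved that a finite group acting on a compact $\mathbb P^2$-irreducible Seifert manifold with infinite fundamental group, and preserving the fibre subgroup, preserves a Seifert fibration with the same fibre subgroup [MeSc–86, Theorem 2.2]. We may thus assume that $\sigma$ preserves the fibration.

Let $f$ be a fibre through a fixed point. As the fixed points are isolated, $\sigma$ acts on $f$ as a reflection. Let $U$ be an invariant fibred solid torus around $f$. The lifts of $1$ and $\sigma$ to the universal cover $\mathbb D^2\times\mathbb R$ of $U$ form an infinite dihedral group. It is generated by two involutions, each fixing a point of the central line. It acts on the space of lines $\mathbb D^2$ through a finite group, which we may take to be orthogonal.

Each of the two involutions reverses both the lines and the orientation of the space. It therefore preserves the orientation of $\mathbb D^2$. It is not the identity on $\mathbb D^2$, for it would then fix a point on every line. So both involutions act by $z\mapsto-z$. It follows that $f$ is regular and that $\sigma|_U$ is equivalent to $(z,w)\mapsto(-z,\bar w)$.

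Now $\hat W$ is $V/\sigma$ with small neighbourhoods of the singular points removed. Each $U$ contributes a copy of $\mathbb P$. Outside these solid tori $\sigma$ acts freely, and the quotient is foliated by circles. The resulting structure is adapted to $C$ because $C^+\le K$. $\square$

## IV. Incompressible submanifolds

We call a compact 3-dimensional submanifold $N\subset M$ *incompressible* if every component of $\partial N$ is $\pi_1$-injective in $M$. Spheres are allowed. Cutting along $\partial N$ then presents $\Gamma$ as the fundamental group of a finite graph of groups. In particular the groups of $N$ and of the complementary pieces inject into $\Gamma$.

The next lemma is Scott's compression argument [Sco–73a, Sco–73b], in a relative form.

**2. Lemma.** *Let $H\le\Gamma$ be finitely generated and indecomposable.*

*(i) Some incompressible submanifold $N$ is such that $\pi_1(N)$ contains a conjugate of $H$.*

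*(ii) Suppose that $N_0$ is incompressible, contains the base point, and satisfies $1\ne\pi_1(N_0)\le H$. Then $N$ can be chosen with $N_0\subset\operatorname{int}N$ and $H\le\pi_1(N)$.*

*Proof.* By (R1), there are a compact submanifold $N$ and a homomorphism $j:H\to\pi_1(N)$ which lifts the inclusion. Thus $j$ is injective. In case (ii), enlarge $N$ so that $N_0\subset\operatorname{int}N$ and so that $j$ agrees on $\pi_1(N_0)$ with the map induced by inclusion.

Suppose that a component of $\partial N$ is not $\pi_1$-injective in $M$. The loop theorem gives a disc $D$ such that $D\cap\partial N=\partial D$ is essential in $\partial N$. In case (ii) we can take $D$ disjoint from $N_0$. Indeed the pieces complementary to $N_0$ are $\pi_1$-injective, so injectivity already fails in one of them.

If $D$ lies outside $N$, add a 2-handle along it, and compose $j$ with the induced map.

If $D$ lies inside $N$, cut $N$ along it. The group $j(H)$ fixes a unique vertex of the tree dual to $D$, so it is conjugate into the group of one component. Keep that component. In case (ii), the vertex is the only one fixed by $j(\pi_1(N_0))$. So we keep the component containing $N_0$, and no conjugation is needed.

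Each operation decreases $\sum_F(2-\chi(F))^2$, where $F$ runs over the components of $\partial N$. The process therefore ends with an incompressible submanifold. $\square$

**3. Lemma.** *Suppose that $\Gamma$ is neither finitely generated nor a non-trivial free product.*

*(i) A compact submanifold of $M$ bounded by spheres is simply connected.*

*(ii) If $M$ is orientable, then $\Gamma$ is torsion-free.*

*(iii) The group $\Gamma$ does not contain $\mathbb Z\times\mathbb Z/2$.*

*Proof.* The group of a submanifold as in (i) is a finitely generated free factor of $\Gamma$, so it is trivial. If (ii) or (iii) failed, (R1) and (R3) would give a compact submanifold of $M$ with a closed connected summand that is not simply connected. This summand, with a ball removed, would contradict (i). $\square$

## V. Seifert cores

We build the core as an increasing union of compact pieces with compatible fibrations. Compare [Wint–94], where the hypothesis of end-irreducibility allows the whole manifold to be fibred.

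**4. Theorem.** *Suppose that $\Gamma$ is not finitely generated, contains $\mathbb Z^2$, and has an infinite cyclic normal subgroup $C$. Then $M$ contains a Seifert manifold modulo $\mathbb P$ whose inclusion induces an isomorphism of fundamental groups.*

*Proof.* By (R4), every subgroup containing $C$ and a copy of $\mathbb Z^2$ is indecomposable.

*First step: the initial piece.* Lemma 2(i) gives an incompressible submanifold $N_1$ whose group contains $C$ and a copy of $\mathbb Z^2$. Put the base point in $N_1$.

The group $\Gamma^+$ is neither finitely generated nor icc, so Lemma 3(i) applies to $M^+$. If $\partial N_1$ consisted of spheres and projective planes, a component of the preimage of $N_1$ in $M^+$ would contradict that lemma. Hence Proposition 1 applies, and $\hat N_1$ has a structure adapted to $C$.

*Second step: enlarging a piece.* Enumerate $\Gamma=\{\gamma_1,\gamma_2,\dots\}$. Suppose that $N_n\supset N_1$ is incompressible and that $\hat N_n$ has a structure adapted to $C$. The components of $\partial N_n$ are then spheres, projective planes, and fibred tori or Klein bottles. Lemma 2(ii) gives an incompressible $N'$ with $N_n\subset\operatorname{int}N'$ and $\gamma_n\in\pi_1(N')$.

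Let $F$ be a sphere or a projective plane in $\partial N_n$, and let $Y$ denote either $M$ or $N'$. The group $\pi_1(Y)$ acts on the tree dual to $F$, with finite edge stabilizers. The infinite group $C$ fixes exactly one vertex, the one given by the side containing $N_n$. Since $C$ is normal, $\pi_1(Y)$ fixes this vertex too. Hence $F$ separates $Y$, and the side not containing $N_n$ has fundamental group $\pi_1(F)$.

For each such $F$, remove this far side from $N'$, keeping $F$. Call the result $N_{n+1}$. It is incompressible, it contains $N_n$, and $\pi_1(N_{n+1})=\pi_1(N')$.

Let $W$ be a component of the closure of $N_{n+1}\setminus N_n$. It meets $N_n$ along a non-empty union of fibred tori and Klein bottles. Consequently $C\cap\pi_1(W)$ is an infinite cyclic normal subgroup of $\pi_1(W)$. By Proposition 1, $\hat W$ has a structure adapted to it.

A component $F$ of $W\cap N_n$ now carries two fibrations. Their fibre subgroups are commensurable in $\pi_1(F)$, since each is commensurable with $C\cap\pi_1(F)$. The two fibrations are therefore isotopic. Indeed, a fibration of a torus is determined by its slope, and a Klein bottle has just two fibrations up to isotopy, with non-commensurable fibre subgroups.

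After isotopies supported in collars in the pieces $W$, the structure of $\hat N_n$ extends, unchanged, to an adapted structure on $\hat N_{n+1}$.

*Third step: the limit.* Let $S'=\bigcup_nN_n$. A torus or Klein bottle of $\partial N_n$ lies in the interior of $N_{n+1}$. A sphere or projective plane of $\partial N_n$ separates $M$ and stays in the boundary of all later pieces. So $S'$ is a submanifold of $M$, and each of its compact subsets lies in some $N_n$. Thus $\pi_1(S')=\bigcup_n\pi_1(N_n)=\Gamma$. The capped manifold $\hat S'$ is a non-compact Seifert manifold modulo $\mathbb P$.

It remains to embed $\hat S'$ in $S'$. The capping balls form a locally finite family. Join them to infinity by a locally finite family of disjoint proper rays in the interior of $\hat S'$, each avoiding the other balls. A regular neighbourhood of a ball together with its ray is a half-space $\mathbb R^2\times[0,\infty)$, that is, an open collar attached to the rest of the manifold. Remove these closed half-spaces. What remains is a submanifold $S\subset S'$ homeomorphic to $\hat S'$, and $S\to\hat S'$ is a homotopy equivalence. Hence $\pi_1(S)\to\Gamma$ is an isomorphism. $\square$

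## VI. The main theorem for orientable manifolds

The following proposition is stated with § X in mind. The first case of its proof is close to the work of Evans and Moser on solvable 3-groups [EvMo–72].

**5. Proposition.** *Suppose that $M$ is orientable and that $\Gamma$ is not finitely generated. Suppose also that $\Gamma$ is the union of finitely generated subgroups $H_1\le H_2\le\cdots$, each of which is virtually polycyclic or not icc. Then one of the following holds.*

*(i) The group $\Gamma$ embeds in $\mathbb Q$.*

*(ii) The group $\Gamma$ contains $\mathbb Z^2$ and has an infinite cyclic normal subgroup. Any two infinite cyclic normal subgroups have infinite intersection.*

*Proof. First case: all the $H_n$ are virtually polycyclic.* The group $\Gamma$ contains no $\mathbb F_2$ and is not $D_\infty$, so it is not a non-trivial free product. By Lemma 3 it is torsion-free. If all the $H_n$ are cyclic, (i) holds.

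Otherwise, note that the non-cyclic subgroups of $\Gamma$ are indecomposable. Lemma 2(i) gives an incompressible $N_0$ with non-cyclic group. By Lemma 3(i), some component $T$ of $\partial N_0$ is not a sphere, and it must be a torus.

Let $H$ be any finitely generated subgroup containing $\pi_1(N_0)$, and take $N$ as in Lemma 2(ii). By (R2) and Lemma 3(i), $\hat N$ is irreducible and aspherical, with non-empty boundary. Its group is thus virtually polycyclic of cohomological dimension two, hence virtually $\mathbb Z^2$. So $\hat N$ is an $I$-bundle over a torus or a Klein bottle [Hemp–76, Theorem 10.6].

In such an orientable manifold, an incompressible torus is parallel to the boundary. Therefore $\pi_1(T)$ has index at most two in $\pi_1(N)$, and $\pi_1(N_0)$ has index at most two in $H$. As $H$ is arbitrary, $\Gamma$ is finitely generated, a contradiction.

*Second case: some $H_n$ is not virtually polycyclic.* After dropping the first terms, none is. By (R1) and the theorem of de la Harpe and Préaux, $H_n$ is the group of a compact orientable Seifert manifold. Let $K_n$ be the fibre subgroup. The quotient $H_n/K_n$ is a non-elementary discrete group of isometries of the hyperbolic plane. In such a group, non-trivial elements have virtually cyclic centralizers. Hence every element of $H_n$ with non-amenable centralizer lies in $K_n$.

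A generator of $K_1$ commutes with a subgroup of index at most two in the non-amenable group $H_1$. So $K_1\le K_n$, and $K_1$ is normal in $H_n$ for every $n$. Thus $K_1$ is normal in $\Gamma$.

For the same reason, any infinite cyclic normal subgroup of $\Gamma$ lies in $K_n$ for large $n$. Any two of them therefore have infinite intersection. Finally $H_1$ contains $\mathbb Z^2$, so (ii) holds. $\square$

**6. Theorem.** *Suppose that $M$ is orientable and that $\Gamma$ is neither finitely generated nor icc. Then either $\Gamma$ embeds in $\mathbb Q$, or $M$ contains a Seifert manifold whose inclusion induces an isomorphism of fundamental groups.*

*Proof.* Choose $\gamma\neq1$ with finite conjugacy class. No subgroup containing $\gamma$ is icc, so Proposition 5 applies. In its case (ii), apply Theorem 4. The submanifold obtained is orientable, so it contains no copy of $\mathbb P$. $\square$

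## VII. The main theorem for non-orientable manifolds

**7. Theorem.** *Suppose that $M$ is non-orientable and that $\Gamma$ is neither finitely generated nor icc. Then either $\Gamma$ is isomorphic to $A$ or $D(A)$ for a non-cyclic subgroup $A$ of $\mathbb Q$, or $M$ contains a Seifert manifold modulo $\mathbb P$ whose inclusion induces an isomorphism of fundamental groups.*

*Proof.* By (R4) and Lemma 3(iii), $\Gamma$ does not contain $\mathbb Z\times\mathbb Z/2$.

The group $\Gamma^+$ has an element of infinite order. This is clear if it is a non-trivial free product, and follows from Lemma 3(ii) otherwise. So $\Gamma$ is not $\Gamma^+\times\mathbb Z/2$, and (R4) shows that $\Gamma^+$ is not icc. Proposition 5 therefore applies to $M^+$.

*First case: $\Gamma^+$ is a subgroup $A$ of $\mathbb Q$.* Let $t\in\Gamma\setminus\Gamma^+$. Automorphisms of $A$ are multiplications by rational numbers, and $t^2\in A$. So $t$ acts on $A$ by $\pm1$.

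If it acts by $+1$, then $\Gamma$ is abelian. A non-trivial torsion element would have order two and would give a subgroup $\mathbb Z\times\mathbb Z/2$. So $\Gamma$ is torsion-free of rank one, and it embeds in $\mathbb Q$.

If it acts by $-1$, then $t^2=t\,t^2\,t^{-1}=t^{-2}$. Hence $t^2=1$ and $\Gamma=D(A)$.

*Second case: $\Gamma^+$ satisfies (ii) of Proposition 5.* Let $K$ be an infinite cyclic normal subgroup of $\Gamma^+$, and let $t\in\Gamma\setminus\Gamma^+$. Then $K\cap tKt^{-1}$ is infinite cyclic and normal in $\Gamma$. Theorem 4 applies. $\square$

**8. Proposition.** *For every non-trivial subgroup $A$ of $\mathbb Q$, the groups $A$ and $D(A)$ are 3-groups.*

*Proof.* Subgroups of 3-groups are 3-groups, so it is enough to realize $D(A)$. Write $A=\bigcup_n\mathbb Za_n$ with $a_n=k_na_{n+1}$ and $k_n\geq1$. Then $D(A)$ is the direct limit of copies of
$$D_\infty=\langle a,\tau\mid\tau^2=1,\ \tau a\tau=a^{-1}\rangle$$
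along the maps $a\mapsto a^{k_n}$, $\tau\mapsto\tau$.

*First case: $A\neq2A$.* Choose $a_1\notin2A$. Then every $k_n$ is odd, say $k_n=2j_n+1$.

The manifold $\mathbb P$ is a regular neighbourhood of its two boundary projective planes together with an arc $c$ joining them. The first plane carries $\tau$. The second, connected to the base point by $c$, carries $a\tau$.

Choose an embedded arc between the two planes which is homotopic to $a^{j_n}c$. A regular neighbourhood of the planes and this new arc is another copy of $\mathbb P$. Its inclusion induces
$$\tau\mapsto\tau,\qquad a\tau\mapsto a^{j_n}(a\tau)a^{-j_n}=a^{k_n}\tau .$$
The increasing union along these embeddings is a 3-manifold with group $D(A)$.

*Second case: $A=2A$.* We can take every $k_n$ even, say $k_n=2j_n$. Let $X$ be $\mathbb P^2\times I$ with a 1-handle attached to one boundary component. Then $\pi_1(X)=\langle\tau\rangle*\langle b\rangle$, and we choose $b$ orientation-preserving.

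Define $p:\pi_1(X)\to D_\infty$ and $q_n:D_\infty\to\pi_1(X)$, both fixing $\tau$, by
$$p(b)=a,\qquad q_n(a)=(b\tau b^{-1}\tau)^{j_n}.$$
The map $q_n$ is well defined because $\tau$ inverts $b\tau b^{-1}\tau$. We have $pq_n(a)=a^{k_n}$. So $D(A)$ is also the direct limit of copies of $\pi_1(X)$ along the maps $q_np$.

The element $q_np(b)$ preserves orientation. Represent it by an embedded arc with both ends near the base point on the boundary projective plane. A regular neighbourhood of the plane and the arc is a copy of $X$ whose inclusion induces $q_np$. Again take the increasing union. $\square$

*Proof of the main theorem.* Suppose that $\Gamma$ is infinite and not icc. If it is finitely generated, apply (R1) and the theorem of de la Harpe and Préaux. If not, apply Theorem 6 or Theorem 7.

Conversely, every infinite group on the list has an infinite cyclic normal subgroup, and so is not icc. Proposition 8 realizes the groups in (b) and (c).

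Those groups are virtually abelian and not finitely generated. A virtually abelian group in (a) is finitely generated, because virtually abelian 2-orbifold groups are. Finally, torsion distinguishes (b) from (c). $\square$

## VIII. Intersections of conjugate subgroups

For subgroups $P,Q$ of $\Gamma$, set
$$X(P,Q)=\{g\in\Gamma : P\cap gQg^{-1}\text{ is not amenable}\}.$$
Call a subset of $\Gamma$ *bounded* if it lies in a finitely generated subgroup. In the next two lemmas, $M$ is orientable.

**9. Lemma.** *If $N$ is incompressible and $P=\pi_1(N)$, then $X(P,P)$ is bounded.*

*Proof.* Let $T$ be the tree dual to $\partial N$, and let $v$ be the base vertex, with stabilizer $P$. Each edge joins a translate of $v$ to a vertex associated with a complementary piece. A *thick turn* is a pair $(e,e')$ of distinct edges which meet at a vertex of this second kind and for which $\Gamma_e\cap\Gamma_{e'}$ is not amenable.

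We first show that there are finitely many orbits of thick turns. There are finitely many orbits of edges, so we may fix $e$. It corresponds to a component $F$ of $\partial N$, which we may assume has genus at least two, and to a complementary piece $W$.

Let $W_e$ be the cover of $W$ with group $\Gamma_e=\pi_1(F)$. One component of $\partial W_e$ is a copy of $F$. The $\Gamma_e$-orbits of thick turns $(e,e')$ correspond to the other components that have non-amenable fundamental group. Take $r$ of these. In each, choose a compact connected $\pi_1$-injective subsurface $F_i$ with $\chi(F_i)\le-1$.

By McCullough's relative core theorem [McCu–86], a 3-manifold with finitely generated group has a compact core meeting its boundary in any prescribed compact subsurface. Let $Z$ be a core of $W_e$ meeting $\partial W_e$ in $F\cup F_1\cup\dots\cup F_r$. By (R2), $\hat Z$ is homotopy equivalent to $F$.

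The surface $\partial\hat Z$ has no sphere component. No component of the complement of the $F_i$ in it is a disc, because the boundary circles of the $F_i$ are essential in $W_e$. Therefore
$$2\chi(F)=2\chi(\hat Z)=\chi(\partial\hat Z)\le\chi(F)-r .$$
So $r\le-\chi(F)$, which proves the finiteness.

Choose representatives $(e_i,e_i')$ of the orbits of thick turns, with $e_i$ incident to $v$. Choose $g_i$ such that the path $e_ie_i'$ ends at $g_iv$. Let $L$ be the group generated by $P$ and the $g_i$.

A thick turn starting at $lv$, with $l\in L$, ends at $lpg_iv$ for some $p\in P$ and some $i$. If $g\in X(P,P)$, the geodesic from $v$ to $gv$ has non-amenable pointwise stabilizer, so it is a succession of thick turns. Hence $gv\in Lv$, and $g\in L$. $\square$

**10. Lemma.** *If $P$ and $Q$ are finitely generated and indecomposable, then $X(P,Q)$ is bounded.*

*Proof.* We may assume that there is some $g_0\in X(P,Q)$. Let $R=\langle P,g_0Qg_0^{-1}\rangle$. When $R$ acts on a tree with trivial edge stabilizers, $P$ and $g_0Qg_0^{-1}$ each fix a vertex. It is the same vertex, since they intersect non-trivially. So $R$ is indecomposable.

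By Lemmas 2 and 9, $X(R,R)$ is bounded. It remains to note that $X(P,Q)\subset X(R,R)\,g_0$. $\square$

The last step of the next proof is the counting argument of Howson and Hanna Neumann, in the double coset form due to W. Neumann [Neum–90].

**11. Theorem.** *Let $\Gamma$ be any 3-group and $H$ a finitely generated subgroup. There is a finitely generated subgroup $H'\ge H$ such that $H\cap gHg^{-1}$ is amenable for every $g\in\Gamma\setminus H'$.*

*Proof.* We must show that $X(H,H)$, which is a union of double cosets of $H$, is bounded.

If $M$ is non-orientable, enlarge $H$ so that $H\not\le\Gamma^+$, and set $H^+=H\cap\Gamma^+$. Each double coset in $X(H,H)$ then meets $\Gamma^+\cap X(H^+,H^+)$. So we may assume that $M$ is orientable.

Write $\Gamma=\bigcup_nL_n$, with $H\le L_1\le L_2\le\cdots$ finitely generated. The Grushko decomposition of $L_n$ gives an action on a tree $T_n$ with trivial edge stabilizers. Its non-trivial vertex stabilizers are finitely generated and indecomposable.

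*First step: the vertex stabilizers in $H$ are eventually constant.* Let $\mathcal F_n$ be the set of non-trivial vertex stabilizers for the action of $H$ on $T_n$. Then $H$ is the free product of a free group of rank $r_n$ and of representatives of the $k_n$ conjugacy classes in $\mathcal F_n$. If $H$ has $d$ generators, Grushko's theorem gives $r_n+k_n\le d$.

Each vertex stabilizer of $L_n$ fixes a vertex of $T_{n+1}$. So each member of $\mathcal F_n$ lies in a unique member of $\mathcal F_{n+1}$. Each member of $\mathcal F_{n+1}$, acting on $T_n$, is the free product of a free group and of representatives of the members of $\mathcal F_n$ which it contains.

It follows that $r_{n+1}\le r_n$. If equality holds, then $k_{n+1}\le k_n$. If both equalities hold, then $\mathcal F_{n+1}=\mathcal F_n$. After dropping the first terms, we may thus assume that $\mathcal F_n$ is independent of $n$. Let $P_1,\dots,P_k$ represent its conjugacy classes, and write $r=r_n$.

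For $g\in X(H,H)$, set $J_g=H\cap gHg^{-1}$. Call $g$ *of the first kind* if there is an $n$ such that $g\in L_n$ and $J_g$ fixes a vertex of $T_n$. Otherwise call it *of the second kind*.

*Second step: elements of the first kind.* For such a $g$, both $J_g$ and $g^{-1}J_gg$ lie in members of $\mathcal F_n$. So $g\in H\,X(P_i,P_j)\,H$ for some $i,j$. Each $P_i$ lies in a finitely generated indecomposable subgroup. By Lemma 10, these elements form a bounded set.

*Third step: elements of the second kind.* We show that they lie in at most $36d^2$ double cosets of $H$. Take finitely many of them, and choose $n$ such that $L_n$ contains them all.

Let $T_H$ be the minimal $H$-invariant subtree of $T_n$. Let $E$ be the set of oriented edges of $T_H$ whose origin has degree at least three in $T_H$.

The finite graph $H\backslash T_H$ has first Betti number $r$. It has $k$ vertices with non-trivial group, which we call marked. An unmarked vertex has the same degree as its lifts, and this degree is at least two. We have
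$$\sum_{u\text{ marked}}\deg u+\sum_{u\text{ unmarked}}(\deg u-2)=2r-2+2k\le2d .$$
Since $m\le3(m-2)$ for $m\ge3$, it follows that $|H\backslash E|\le6d$.

Let $g$ be one of our elements. The group $J_g$ fixes no vertex and has trivial edge stabilizers, so it contains a hyperbolic element. Its minimal subtree, the union of the axes of its hyperbolic elements, lies in $T_H\cap gT_H$. This subtree is not a line, because $J_g$ is not amenable. So there is an oriented edge $e$ with $e\in E$ and $g^{-1}e\in E$.

Since $L_n$ acts freely on edges, the pair of orbits $(He,Hg^{-1}e)$ determines $HgH$. This gives the bound $36d^2$ and completes the proof. $\square$

## IX. Bi-exactness

We recall some notions due to Ozawa; see [BrOz–08, Chapters 5 and 15].

Let $G$ be a countable group and $\mathcal G$ a non-empty family of subgroups. A subset of $G$ is *small* if it lies in a finite union of sets $s\Lambda t$, with $s,t\in G$ and $\Lambda\in\mathcal G$. Let $Y$ be the compact space of ultrafilters on $G$ which contain no small set. The action $(s,t)\cdot x=sxt^{-1}$ of $G\times G$ on $G$ induces an action on $Y$.

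The group $G$ is *bi-exact relative to $\mathcal G$* if it is exact and this action is amenable [BrOz–08, Proposition 15.2.3]. Amenability of the action means the following.

$(*)$ For every finite $E\subset G\times G$ and every $\varepsilon>0$, there are a finite $D\subset G\times G$ and a map $\xi:G\to\operatorname{Prob}(D)$ such that $\|\xi(u\cdot x)-u\,\xi(x)\|_1<\varepsilon$ for all $u\in E$ and all $x$ outside a small set.

We use two families. For $\mathcal G=\{1\}$ one simply says *bi-exact*. The other is the family $\mathcal A$ of all finitely generated abelian subgroups of the group under consideration.

Exactness passes to subgroups, extensions and increasing unions. It also passes from the vertex stabilizers to a countable group acting on a countable tree. We need three further results.

**(B1)** Let a countable group act on a compact space $Y$ and on a countable set $K$. Suppose that the stabilizer of each point of $K$ acts amenably on $Y$. Suppose also that there are Borel maps $\zeta_n:Y\to\operatorname{Prob}(K)$ with $\sup_y\|\zeta_n(uy)-u\zeta_n(y)\|_1\to0$ for each group element $u$. Then the action on $Y$ is amenable [BrOz–08, Proposition 5.2.1].

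**(B2)** Amenable groups and word hyperbolic groups are bi-exact. So is a finitely generated group that is hyperbolic relative to bi-exact subgroups [Oyak–23].

**(B3)** Let $G$ be bi-exact relative to a countable family $\mathcal G$, and let $B\subset W^*_\lambda(G)$ be a von Neumann subalgebra. Then either the relative commutant of $B$ is injective, or a non-zero corner of $B$ embeds in a corner of $W^*_\lambda(\Lambda)$ for some $\Lambda\in\mathcal G$ [BrOz–08, Theorem 15.1.5].

**12. Lemma.** *Let $G$ be exact, let $P,Q\le G$, and let $Z\subset G$ be invariant under $P\times Q$. Suppose that $P\cap xQx^{-1}$ is amenable for all $x\in Z$. Then the action of $P\times Q$ on $Z$ satisfies $(*)$ with no exceptional set.*

*Proof.* The group $L=P\times Q$ is exact. Given a finite $E\subset L$ and $\varepsilon>0$, there are thus a finite $D\subset L$ and a map $\xi_0:L\to\operatorname{Prob}(D)$ with $\|\xi_0(ul)-u\xi_0(l)\|_1\le\varepsilon/2$ for all $u\in E$ and $l\in L$.

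Each orbit in $Z$ has the form $L/\Lambda$ with $\Lambda$ amenable. Define $\xi(l\Lambda)$ as the average of $\lambda\mapsto\xi_0(l\lambda)$ for a left-invariant mean on $\Lambda$. This average lies in the finite-dimensional simplex $\operatorname{Prob}(D)$, and averaging preserves the inequality. $\square$

The next lemma is a variant of the treatment of amalgams in [BrOz–08, § 15.3]. See [ChHo–10] for related results on von Neumann algebras.

**13. Lemma.** *Let a countable group $G$ act on a countable tree $T$. Suppose that the edge stabilizers are finitely generated abelian and that the vertex stabilizers are bi-exact relative to $\mathcal A$. Then $G$ is bi-exact relative to $\mathcal A$.*

*Proof.* The group $G$ is exact. Let $V$ be the vertex set and fix $v_0\in V$. The set $\overline T=V\cup\partial T$ is compact for the topology generated by the half-trees. For $\omega\in Y$, set
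$$\Phi(\omega)=\Big(\lim_{x\to\omega}xv_0,\ \lim_{x\to\omega}x^{-1}v_0\Big)\in\overline T\times\overline T .$$

Given an edge $e$ and $t\in G$, the set of $x$ such that $e$ separates $xv_0$ from $xtv_0$ is a finite union of cosets of $G_e$. This set and its inverse are small. Hence the continuous map $\Phi$ is $(G\times G)$-equivariant.

For $z\in\overline T$, let $\eta_n(z)$ be the average of the Dirac masses at the first $n$ vertices of the geodesic from $v_0$ to $z$, the last vertex being repeated if necessary. Then
$$\|\eta_n(sz)-s\eta_n(z)\|_1\le\frac{2\,d(v_0,sv_0)}{n}.$$
So the maps $(\eta_n\otimes\eta_n)\circ\Phi$ are as in (B1), with $K=V\times V$.

It remains to check that $G_v\times G_w$ acts amenably on $Y$ for all $v,w\in V$. Split $G$ into two invariant sets. The first is $\{x: xw=v\}$, which is empty or a coset $G_vx_0$. On it the action is, up to conjugation, that of $G_v\times G_v$ on $G_v$, and $(*)$ holds by hypothesis. For $x$ in the second set, $G_v\cap xG_wx^{-1}$ fixes an edge, so Lemma 12 applies. Combining the two maps gives $(*)$ for $G_v\times G_w$ acting on $G$. $\square$

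**14. Theorem.** *Every 3-group is bi-exact relative to $\mathcal A$. A 3-group which does not contain $\mathbb Z\times\mathbb F_2$ is bi-exact.*

*Proof. First case: $M$ is orientable and $\Gamma$ is finitely generated.* Apply the prime decomposition, compression of the boundary, and geometrization to a compact core; see [AFW–15]. This presents $\Gamma$ as the fundamental group of a finite graph of groups. The edge groups are trivial or $\mathbb Z^2$. The vertex groups are Seifert groups or torsion-free geometrically finite Kleinian groups.

The Kleinian groups are hyperbolic relative to abelian subgroups, so they are bi-exact by (B2).

A Seifert group has a cyclic normal subgroup $C$ whose quotient $Q$ is amenable or word hyperbolic, and hence bi-exact. Preimages of finite subsets of $Q$ are small relative to $\mathcal A$. So the maps given by $(*)$ for $Q$ induce maps as in (B1), with $K=Q\times Q$ and amenable stabilizers $C\times C$. Seifert groups are therefore bi-exact relative to $\mathcal A$. Lemma 13 gives the first assertion.

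Suppose now that $\Gamma$ does not contain $\mathbb Z\times\mathbb F_2$. Then every Seifert piece has virtually polycyclic group, and those adjacent to a torus are $I$-bundles. Each indecomposable free factor of $\Gamma$ is then virtually polycyclic or, by Dahmani's combination theorem for gluings along parabolic subgroups [Dahm–03], hyperbolic relative to virtually abelian subgroups. A free product is hyperbolic relative to its factors. So $\Gamma$ is bi-exact by (B2).

The remaining two cases apply to both assertions at once.

*Second case: $M$ is orientable.* The group $\Gamma$ is exact, as an increasing union of exact groups. Let $E\subset\Gamma\times\Gamma$ be finite. Choose a finitely generated $H$ with $E\subset H\times H$, and take $H'$ as in Theorem 11.

Both $H'$ and $\Gamma\setminus H'$ are invariant under $H\times H$. Define $\xi$ on $H'$ by the first case, applied to $H'$. Define it on $\Gamma\setminus H'$ by Lemma 12, with $P=Q=H$. This proves $(*)$.

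*Third case: $M$ is non-orientable.* The group $\Gamma^+\times\Gamma^+$ acts on each of the two cosets of $\Gamma^+$ as it acts on $\Gamma^+$, up to an automorphism. So it acts amenably on $Y$. Apply (B1) to the finite set $K=(\Gamma\times\Gamma)/(\Gamma^+\times\Gamma^+)$, with the uniform measure. $\square$

## X. The operator algebras of icc 3-groups

A group $G$ is *inner amenable* if $G\setminus\{1\}$ carries a conjugation-invariant mean. An icc group which is not inner amenable has a full factor [Effr–75]. A von Neumann algebra is *solid* if every diffuse subalgebra has injective relative commutant.

We use the following from the compact case. Let $H$ be the group of a compact orientable 3-manifold, and suppose that $H$ is icc.

- If $H$ is virtually polycyclic, it is the group of a closed Sol-manifold.
- Otherwise $C^*_\lambda(H)$ is simple with a unique tracial state, and $H$ is not inner amenable.

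The assertion on inner amenability is in [MiOs–15, § 2.2]. The others follow from [HaPr–11, Proposition 1 and Theorem 2(iv)].

**15. Theorem.** *Let $\Gamma=\pi_1(M)$ be icc. If $\Gamma^+$ is not the group of a closed Sol-manifold, then:*

*(i) $C^*_\lambda(\Gamma)$ is simple and has a unique tracial state;*

*(ii) $\Gamma$ is not inner amenable, and $W^*_\lambda(\Gamma)$ is full;*

*(iii) $W^*_\lambda(\Gamma)$ is prime, and it is solid if and only if $\Gamma$ does not contain $\mathbb Z\times\mathbb F_2$.*

*Proof.* The group $\Gamma^+$ is icc by (R4). We claim that it is the union of finitely generated subgroups $H_1\le H_2\le\cdots$ which are icc and not virtually polycyclic.

If $\Gamma^+$ is finitely generated, take $H_n=\Gamma^+$. Otherwise take any exhaustion by finitely generated subgroups. If infinitely many terms failed the requirement, Proposition 5 would give $\Gamma^+$ an infinite cyclic normal subgroup. This is impossible, and the claim follows.

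(i) The algebra $C^*_\lambda(\Gamma^+)$ is the inductive limit of the $C^*_\lambda(H_n)$. So it is simple with a unique tracial state. Both properties pass from a subgroup of finite index to an icc group [BeHa–00].

(ii) Suppose that $m$ is a conjugation-invariant mean on $\Gamma^+\setminus\{1\}$. By Theorem 11, there is an $n$ such that $H_1\cap gH_1g^{-1}$ is amenable for all $g\in\Gamma^+\setminus H_n$. This intersection contains the centralizer of $g$ in $H_1$.

So the non-amenable group $H_1$ acts by conjugation on $\Gamma^+\setminus H_n$ with amenable stabilizers. Such an action has no invariant mean. Hence $m(H_n\setminus\{1\})=1$, which is impossible because $H_n$ is not inner amenable. Thus $\Gamma^+$ is not inner amenable.

Now suppose that $m$ is a conjugation-invariant mean on $\Gamma\setminus\{1\}$. It has no atoms, since $\Gamma$ is icc. After restricting and normalizing, we may assume that it is concentrated on one coset of $\Gamma^+$. Then
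$$m'(Z)=\int m(x^{-1}Z)\,dm(x)$$
defines a conjugation-invariant mean concentrated on $\Gamma^+\setminus\{1\}$. This contradicts the previous paragraph.

(iii) A corner of a $II_1$ factor cannot embed in an abelian algebra. By Theorem 14 and (B3), every $II_1$ subfactor of $W^*_\lambda(\Gamma)$ therefore has injective relative commutant. In a decomposition $W^*_\lambda(\Gamma)=B_1\overline\otimes B_2$ into $II_1$ factors, both factors would be injective. Then $\Gamma$ would be amenable, contrary to (ii).

If $\Gamma$ does not contain $\mathbb Z\times\mathbb F_2$, solidity follows from Theorem 14 and (B3). If it does, the relative commutant of $W^*_\lambda(\mathbb Z)$ contains $W^*_\lambda(\mathbb F_2)$, so it is not injective. $\square$

In the excluded case $\Gamma$ is amenable, and $W^*_\lambda(\Gamma)$ is the hyperfinite factor [Conn–76], which is not full. This completes the proof of the second theorem of the introduction.

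## XI. An icc 3-group which is locally free and not acylindrically hyperbolic

Minasyan and Osin showed that every subgroup of a compact orientable 3-manifold group is acylindrically hyperbolic, or is virtually polycyclic, or has an infinite cyclic normal subgroup [MiOs–15]. This trichotomy does not extend to all 3-groups.

**16. Proposition.** *There is an orientable 3-manifold whose group $\Gamma$ is icc and locally free, and has no non-trivial residually finite normal subgroup. This group is not acylindrically hyperbolic.*

*Proof.* Let $G$ be a countable locally free group and let $g\in G\setminus\{1\}$. For $n\ge1$, let $\langle h_n\rangle$ be infinite cyclic. Map $G*\langle h_n\rangle$ to $G*\langle h_{n+1}\rangle$ by the identity on $G$ and
$$h_n\longmapsto g^{n!}\,h_{n+1}\,g^{-n!}\,h_{n+1}^{-1}.$$
This map is injective, because $G$ and $h_{n+1}g^{-n!}h_{n+1}^{-1}$ generate a free product $G*\mathbb Z$. The direct limit is countable and locally free, and it contains $G$. In it, the element $h_1\ne1$ lies in the normal closure of $g^m$ for every $m\ge1$.

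Start with $G_0=\mathbb F_2$. Obtain $G_{i+1}$ from $G_i$ by performing this construction successively for all non-trivial elements of $G_i$. Set $\Gamma=\bigcup_iG_i$. This is an increasing union of non-abelian free groups of finite rank, so it is icc.

Like every countable locally free group, $\Gamma$ is the group of an increasing union of orientable handlebodies. Each handlebody is embedded in the next as a regular neighbourhood of a suitable wedge of circles.

Let $R$ be a normal subgroup containing some $g\neq1$. By construction, some $h\ne1$ lies in the normal closure of $g^m$ for all $m$. So, for every $m$, the element $h$ is a product of $m$-th powers of elements of $R$. It therefore dies in every finite quotient of $R$, and $R$ is not residually finite.

On the other hand, an acylindrically hyperbolic group has a non-trivial free normal subgroup, namely the normal closure of a suitable power of a loxodromic element [DGO–17]. Free groups are residually finite, so $\Gamma$ is not acylindrically hyperbolic. $\square$

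By Theorem 15, the factor of this group is nevertheless full, prime and solid.
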